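# Exact Self-Healing from Arbitrary Damage in Continuous Ginzburg–Landau Fields

Claude

*Autonomous unpublished manuscript*

## Abstract

A physical reservoir should recover from every disturbance, and its repair signal should never certify a damaged state. We prove both properties for a superconducting annulus with a phase-reference contact, governed by the gauge-coupled time-dependent Ginzburg–Landau (TDGL) equations. Although the energy is in general nonconvex, dissipation dominates it for any number of vortices, with an explicit constant. The film must not thin outward, and screening must satisfy an explicit bound. Under small inputs of arbitrary bandwidth, every damaged state then converges exponentially to the undamaged trajectory, so the original readout recovers without retraining. For thickness proportional to $r^m$ and weak screening, healing holds at every size exactly when $m\ge0$, and the rate is asymptotically optimal for large $m$. With two contacts and a prescribed field, a 50-vortex ring crystal of recently proposed dimensions also recovers from arbitrary damage.

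## I. Introduction

A reservoir computer applies a trained linear readout to a driven dynamical system. It relies on the echo state property, which requires trajectories receiving the same input to converge to each other [1]. Superconductors are attractive substrates because they are fast and nonlinear. However, a large disturbance can create vortices or change a fluxoid number, and such changes can be permanent [2].

Hikihara [3] recently reported self-healing in a simulated 50-fluxoid TDGL ring. After one disturbance, six fluxoids remained, and a fall in dissipation triggered retraining of the readout. Rigorous results do not supply a general guarantee. Undriven solutions converge to some equilibrium [4], which may be the wrong one. Strong currents can make the normal state globally stable [5]. Motion laws under pinning and forcing concern finitely many well-prepared vortices [6], and exponential convergence of the self-dual flow is known near the minimal energy [7]. In a non-reciprocal $O(2)$ medium, winding states have been found to unwind above a threshold [8].

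Here we prove recovery of the driven superconducting trajectory with no restriction on the energy or vortex content of the damage. The central result is a global gradient inequality of Polyak–Łojasiewicz type [9] for the magnetic Ginzburg–Landau energy. It gives the healing rate and turns the dissipation signal of Ref. [3] into an error bound.

The proof builds on three known ideas. The Pohozaev identity controls the potential energy of stationary solutions on star-shaped domains [10]. Division by a background solution isolates the defects [6, 11]. Weighted energies that rescale under a motion of the domain appear in the variational theory of fronts [12]. Our contribution is the quantitative inequality for arbitrary gauge-coupled configurations, its use between two driven trajectories, and its sharp geometric threshold.

## II. Theoretical Model and Analytical Methods

### A. TDGL Ring with a Phase-Reference Contact

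Lengths are measured in coherence lengths $\xi$. The film is the annulus $\Omega=\{R_1<r<R\}$ of width $w=R-R_1$, inside the disk $\mathbb D=\{r<R\}$. Its relative thickness [13] is a smooth function $0<p\le1$ satisfying $x\cdot\nabla p\ge mp$. The equations are

$$\eta(\partial_t+i\mu)\psi=p^{-1}\nabla_A\cdot(p\nabla_A\psi)+(a-|\psi|^2)\psi,\tag{1}$$

$$\kappa^2\operatorname{curl}B=p\,[E+\operatorname{Im}(\bar\psi\nabla_A\psi)+I].\tag{2}$$

Here $\nabla_A=\nabla-iA-iv_{\rm bias}$, $B=\operatorname{curl}A$, $E=-\partial_tA-\nabla\mu$, and $\operatorname{curl}B=(\partial_2B,-\partial_1B)$. The normal conductivity is one, $\eta\ge1$, and $\kappa$ is the penetration depth. We measure screening by $\chi=R^2/\kappa^2$. Inputs enter through local heating $a(x,t)\le1$ and an impressed current $I(x,t)$.

The azimuthal bias $v_{\rm bias}=N\hat\theta/r$ represents $N$ flux quanta in the hole. The rim touches a massive superconductor, and the inner edge is free:

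$$\psi=e^{iN\theta},\quad \mu=A_\theta=0\quad(r=R),\qquad \hat r\cdot\nabla_A\psi=0\quad(r=R_1).\tag{3}$$

The potential $A$ is defined on $\mathbb D$, with $B$ continuous on $\mathbb D$ and uniform in the hole. The *rest state* is $\psi=e^{iN\theta}$, $A=\mu=0$.

The *frozen-field model* drops Eq. (2), sets $\mu=0$, and prescribes $A$, which is zero unless stated otherwise. For $p=a=1$ it is the equation written in Ref. [3]. The contact (3) is our modification. Some modification is necessary, since a free ring supports stable states of different winding [2].

Our results concern smooth inputs and solutions smooth on $\bar\Omega$. No constant depends on derivatives of the input.

### B. Damage Energy and Dissipation

Let $(\psi_*,A_*,\mu_*)$ be the undamaged trajectory, with $\psi_*\neq0$. Let $(\psi,A,\mu)$ receive the same input for $t>0$, starting from an arbitrary state at $t=0$. Put

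$$u=\psi/\psi_*,\quad \alpha=A-A_*,\quad\beta=\operatorname{curl}\alpha,\quad D=\nabla-i\alpha,\quad j=\operatorname{Im}(\bar uDu).$$

Then $u=1$ and $\alpha_\theta=0$ on the rim, and $\hat r\cdot Du=0$ on the inner edge. Also, $\beta$ is continuous and is uniform in the hole. We call any pair $(u,\alpha)$ with these properties *admissible*.

Write $\langle z,z'\rangle=\operatorname{Re}(\bar zz')$ and $\|f\|^2=\int_\Omega p|f|^2$. Let $\|\cdot\|_{\mathbb D}$ be the unweighted $L^2(\mathbb D)$ norm. The damage energy is

$$\mathcal E=\tfrac12\|Du\|^2+\tfrac14\|1-|u|^2\|^2+\tfrac12\kappa^2\|\beta\|_{\mathbb D}^2 .\tag{4}$$

The associated forces and dissipation are

$$G=p^{-1}D\cdot(pDu)+(1-|u|^2)u,\qquad F=\kappa^2p^{-1}\operatorname{curl}\beta-j,$$

$$\mathcal P=\eta^{-1}\|G\|^2+\|F\|^2.\tag{5}$$

Both $\mathcal E$ and $\mathcal P$ are gauge invariant. In the frozen-field model, set $\alpha=F=\chi=0$ and omit all electric-field terms.

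## III. Results

### A. Global Dissipation Inequality and Certified Trigger

**Theorem 1.** *Suppose that $m\ge0$ and*

$$m_*:=\max\Big\{m,\ \frac1{2(1+2w)^2}\Big\}-12\chi>0 .\tag{6}$$

*Then every admissible pair with $|u|\le2$ satisfies*

$$\mathcal P\ge\gamma\,\mathcal E,\qquad \gamma=\frac{\min\{m_*/R,\,2\}^2}{2\eta(1+9\chi)} .\tag{7}$$

The inequality covers arbitrary vortices, phase slips and normal regions. With weak enough screening it applies to flat films of every size, including wide films whose energy is nonconvex. For any finite $\chi$, a steep enough taper satisfies Eq. (6). The amplitude bound does not restrict the damage, because every solution has $|\psi|^2\le2$ after the time $t_0=\eta/2$.

The gauge-invariant form of the dissipation signal in Ref. [3] is

$$V=\eta\|(\partial_t+i\mu)\psi\|^2+\|E\|^2 .$$

Let a subscript $0$ denote the quantities (4)–(5) taken relative to the rest state. With $u=\psi e^{-iN\theta}$, Eqs. (1) and (2) read

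$$G_0=\eta(\partial_t+i\mu)u+(1-a)u,\qquad F_0=E+I.$$

Theorem 1 therefore gives, for $t\ge t_0$,

$$\sqrt{\gamma\,\mathcal E_0}\le\sqrt V+2\|1-a\|+\|I\| .\tag{8}$$

With the input off, a single reading certifies $\mathcal E_0\le V/\gamma$. In particular, no damaged state is stationary.

### B. Exact Recovery under a Running Input

Measure the excitation of the undamaged trajectory by

$$\delta(t)=\sup_\Omega\max\big\{|\nabla_{A_*}\psi_*|/|\psi_*|,\ \big|1-|\psi_*|^2\big|\big\}.$$

**Theorem 2.** *Assume $m\ge0$ and Eq. (6). The following hold for every damaged state and all $t\ge t_0$.*

*(a) If $\frac12\le|\psi_*|^2\le1$, then for every $\epsilon\in(0,1)$,*

$$\mathcal E(t)\le\mathcal E(t_0)\exp\Big[-(1-\epsilon)\gamma(t-t_0)+\frac9\epsilon\int_{t_0}^t\delta^2\Big].\tag{9}$$

*(b) For each $\gamma'\in(0,\gamma)$ there is $\iota_0>0$, depending only on $\gamma'$ and the device, with the following property. If the undamaged trajectory started at rest and $\sup(|1-a|+|I|)\le\iota_0$, then*

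$$\mathcal E(t)\le3\,\mathcal E(t_0)\,e^{-\gamma'(t-t_0)} .\tag{10}$$

This is a global echo state property. For any magnetic readout $y=\int_{\mathbb D}W_{\rm out}B$, the Cauchy–Schwarz inequality gives

$$|y-y_*|^2\le2\kappa^{-2}\|W_{\rm out}\|_{\mathbb D}^2\,\mathcal E .\tag{11}$$

The original weights thus regain their original accuracy on every task. The fluxoid number returns as well. Outside a set of radii of measure $O(\mathcal E)$, the field $\psi$ has no zero on the circle of that radius and winds exactly $N$ times around it.

### C. Sharp Geometric Threshold and Optimal Rate

**Theorem 3.** *Fix $R_1/R\in(0,1)$, let $p\propto r^m$, and switch off the input.*

*(a) If $m<0$, there are $R_0,\chi_0>0$ such that, for $R\ge R_0$ and $\chi\le\chi_0$, some damaged state never heals. Along its trajectory $\inf_t\mathcal E>0$, although $\int_0^\infty V\,dt<\infty$.*

*(b) In the frozen-field model with $1\le m\le2R$, the best constant in $\mathcal P\ge\gamma\mathcal E$ is*

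$$\frac{m^2}{2\eta R^2}\,\big[1+O(m^{-2/3})\big],$$

*uniformly in $R$.*

In the weak-screening limit, healing therefore holds at all sizes if and only if $m\ge0$. The flat film is exactly the borderline case, and it heals. For $m<0$, a trigger based on time-averaged dissipation eventually fires on a state that is still damaged.

### D. Restoration of the 50-Vortex Ring Crystal

In Theorems 1–3 the undamaged fluxoids thread the hole. To hold vortex cores in the track itself, we contact both edges. We use the flat frozen-field model with a static potential, and let $\lambda$ be the lowest Dirichlet eigenvalue of $-\nabla_A^2$. The inputs may now include arbitrary boundary values and an arbitrary additive drive in Eq. (1).

**Theorem 4.** *(a) Any two solutions with a common input converge to each other, for all inputs, if and only if $\lambda\ge1$. In that case*

$$\sup_\Omega|\psi-\psi_*|^2(t+\eta)\le\frac{4(\lambda-1)|\Omega|}{e^{2(\lambda-1)t/\eta}-1},\tag{12}$$

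*where the right side is read as $2\eta|\Omega|/t$ when $\lambda=1$.*

*(b) Take $N=50$, $R_1=13.95$ and $R=17.70$. Set*

$$A+v_{\rm bias}=\frac{B_0(r^2-R_1^2)}{2r}\,\hat\theta,\qquad B_0=\frac{2N}{R^2-R_1^2}.$$

*Then $\lambda>1.001$. With $\psi=1$ on the inner edge, $\psi=e^{iN\theta}$ on the rim, and no other input, there is a unique stationary state. It has net vorticity 50 and vanishes at the vertices of a regular 50-gon.*

The bound (12) is independent of the size of the damage. Part (a) is a standard monotonicity argument, related to the single-valued response of short weak links [14]. Part (b) shows that it applies to the track proposed in Ref. [3].

## IV. Physical Implementation and Discussion

### A. Scales for Niobium Films

For $\xi=40$ nm, Theorem 4(b) describes a track of center radius 633 nm and width 150 nm, as in Supplementary Note 3 of Ref. [3]. The field $B_0$ is about 173 mT, which places 50 flux quanta in the track. The spectral margin at these dimensions is small. Narrowing the track to 120 nm gives $\lambda\ge\pi^2/w^2-1/(4R_1^2)>1.09$.

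In the one-contact device, the bias only shifts the vector potential and leaves the kinetic operator self-adjoint. The taper supplies a real drift term, since $p^{-1}\nabla_A\cdot p\nabla_A=\nabla_A^2+\nabla\ln p\cdot\nabla_A$.

For a wedge $p=r/R$ with negligible screening, $1/\gamma=2R^2\tau_{\rm GL}$, where $\tau_{\rm GL}$ is the physical time corresponding to $\eta$. With $R=17.7$ and $\tau_{\rm GL}=0.59$ ps [3], this is 0.37 ns. However, Eq. (6) requires $\kappa>\sqrt{12}\,R$ for this wedge. It therefore needs a more weakly screening material than the niobium of Ref. [3].

### B. Other Platforms and Limits

The frozen-field proof of Theorem 1 does not use the complex structure. It applies unchanged to real and vector order parameters, including the Allen–Cahn equation.

We do not treat thermal noise, nonlocal thin-film screening, or pinning that violates the thickness condition. Theorem 2(b) concerns small operating signals, although the damage is unrestricted. Theorem 4 allows large signals but assumes a frozen field. We make no claim about memory capacity.

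## V. Conclusion

A phase-reference contact and a nondecreasing radial thickness make dissipation dominate the Ginzburg–Landau energy globally, under an explicit screening bound. The field then erases arbitrary damage while its input continues, and the original readout recovers exponentially. The thickness threshold is sharp, and the rate is asymptotically optimal for steep tapers. A second contact extends exact recovery to the 50-vortex ring crystal.

## Appendix A: Comparison with the Earlier Self-Healing Scheme

| Property | Ref. [3] | This work |
|---|---|---|
| Evidence | Simulation | Proof |
| Confinement | Walls with $\psi=0$ | One or two superconducting contacts |
| Damage | One injection protocol | Arbitrary |
| Fluxoids after recovery | 6 of 50 | Original state |
| Readout | Retrained | Unchanged |
| Error | Reduced over 100-fold | Damage-induced error tends to zero exponentially |
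| Trigger | Empirical threshold | Error bound (8) |

---

# Supplementary Material

## Supplementary Note 1: Derivation of the Global Dissipation Inequality

Set

$$k=\|Du\|,\quad h=\|1-|u|^2\|,\quad s^2=k^2+\tfrac12h^2,\quad Q^2=\|G\|^2+\|F\|^2 .$$

### 1.1 Magnetic Bound

Since $\alpha_\theta=0$ on the rim, $\beta$ has mean zero on $\mathbb D$. The first nonzero Neumann eigenvalue of the disk exceeds $R^{-2}$, so $\|\beta\|_{\mathbb D}\le R\|\nabla\beta\|_{\mathbb D}$.

In the hole $\nabla\beta=0$. In the film $\kappa^2|\nabla\beta|=p|F+j|$, with $|j|\le2|Du|$ and $p\le1$. Hence

$$R\|\beta\|_{\mathbb D}\le\chi(Q+2k).\tag{S1}$$

### 1.2 Covariant Pohozaev Identity

Let $W=\frac14(1-|u|^2)^2$. The commutator $[D_1,D_2]=-i\beta$ gives

$$\sum_l\langle D_lu,D_l(x\cdot Du)\rangle=|Du|^2+\tfrac12x\cdot\nabla|Du|^2+\beta\,x\times j ,$$

where $x\times j=x_1j_2-x_2j_1$. Also, $(1-|u|^2)\langle u,x\cdot Du\rangle=-x\cdot\nabla W$.

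On the rim, $W$ and the tangential component of $Du$ vanish. On the inner edge, the normal component of $Du$ vanishes. Integration by parts yields

$$\begin{aligned}\int_\Omega p\langle G,x\cdot Du\rangle={}&\int_\Omega(x\cdot\nabla p)\big(\tfrac12|Du|^2+W\big)+2\int_\Omega pW-\int_\Omega p\beta\,x\times j\\&+\frac R2\oint_{r=R}p|Du|^2+R_1\oint_{r=R_1}p\big(\tfrac12|Du|^2+W\big).\end{aligned}$$

Both boundary terms are nonnegative. Discarding them and multiplying by two gives

$$ms^2+h^2\le2RkQ+4Rk\|\beta\|_{\mathbb D}.\tag{S2}$$

### 1.3 Control of the Gradient Energy

For $m=0$, Eq. (S2) controls only $h$, so we need a separate bound on $k$.

Solve $-\nabla^2\zeta=\beta$ on $\mathbb D$ with $\partial_r\zeta=0$ on the rim. Then $\alpha-\operatorname{curl}\zeta$ is the gradient of a function vanishing on the rim. After a gauge change we may take $\alpha=\operatorname{curl}\zeta$, keeping $u=1$ there. The identity $\|\nabla\zeta\|_{\mathbb D}^2=\int\beta\zeta$ and the Neumann eigenvalue bound give

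$$\|\alpha\|\le R\|\beta\|_{\mathbb D}.\tag{S3}$$

The weight $rp$ is nondecreasing along rays. For $f$ vanishing on the rim, Cauchy–Schwarz gives $rp|f|^2\le w\int_r^Rr'p\,|\partial_rf|^2dr'$. Thus $\|f\|\le w\|\nabla f\|$.

Apply this to $f=|u-1|$. The diamagnetic inequality $|\nabla f|\le|D(u-1)|$ [15] and the identity $D(u-1)=Du+i\alpha$ give

$$\|u-1\|\le w(k+\|\alpha\|).\tag{S4}$$

Next, test $G$ against $u-1$:

$$\int p\langle Du,Du+i\alpha\rangle=\int p\,\langle(1-|u|^2)u-G,\,u-1\rangle .$$

It follows that

$$k^2-k\|\alpha\|\le w(Q+2h)(k+\|\alpha\|).$$

The left side is at least $(k-2\|\alpha\|)(k+\|\alpha\|)$. Therefore

$$k\le2R\|\beta\|_{\mathbb D}+w(Q+2h).\tag{S5}$$

### 1.4 Proof of Theorem 1

Let $S=\max\{s,Q\}$. By Eq. (S1), $R\|\beta\|_{\mathbb D}\le3\chi S$, and so

$$2\mathcal E\le(1+9\chi)S^2 .$$

Since $\mathcal P\ge Q^2/\eta$, it suffices to prove $2Q\ge S\min\{m_*/R,2\}$. This is immediate if $Q\ge s$.

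Suppose instead that $Q<s$, and put $Y=2RQ/s+12\chi$. Equation (S2) gives

$$m+(h/s)^2\le Y .$$

In particular, $Y\ge m$ and $h/s\le\sqrt Y$. Using $s\le k+h$, Eq. (S5) and $w\le R$, we obtain

$$1\le\tfrac12Y+(1+2w)\sqrt Y .$$

If $Y<1/[2(1+2w)^2]$, the right side would be less than $\frac14+\frac1{\sqrt2}<1$. Thus $Y$ is at least the maximum in Eq. (6), which means $2RQ/s\ge m_*$. ∎

### 1.5 Winding Number

In the gauge of Sec. 1.3, $\|\nabla u\|\le k+2\|\alpha\|$. With Eqs. (S3) and (S4), this gives $\|u-1\|_{H^1}^2\le C\mathcal E$, where $C$ depends only on the device. The Sobolev inequality on circles then yields

$$\int_{R_1}^R\max_\theta|u-1|^2\,dr\le C\mathcal E .$$

Outside a set of radii of measure $C\mathcal E$, we have $|u-1|<1$ on the whole circle. On such a circle $\psi$ has the winding number of $\psi_*$, which is $N$.

## Supplementary Note 2: Synchronization of Driven Trajectories

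### 2.1 Amplitude Bound

Let $L=p^{-1}\nabla\cdot p\nabla$. The density $n=|\psi|^2$ satisfies

$$\eta\,\partial_tn\le Ln+2(1-n)n,$$

with $n=1$ on the rim and $\partial_rn=0$ on the inner edge. Comparison with spatially constant solutions gives $n\le(1-e^{-2t/\eta})^{-1}$, which is below 2 for $t\ge t_0$. It also shows that $n\le1$ is preserved in time.

Under the hypothesis of Theorem 2(a), we therefore have $|u|\le2$ for $t\ge t_0$.

### 2.2 Proof of Theorem 2(a)

Put

$$\rho=|\psi_*|,\quad c=\nabla_{A_*}\psi_*/\psi_*,\quad D_t=\partial_t+i(\mu-\mu_*),\quad \tilde E=E-E_*.$$

Substitute $\psi=\psi_*u$ into Eqs. (1) and (2), and subtract the undamaged equations. The inputs cancel, leaving

$$\eta D_tu=G+f,\qquad \tilde E=F-g,$$

where

$$f=2c\cdot Du+(\rho^2-1)(1-|u|^2)u,\qquad g=(\rho^2-1)j-\rho^2(1-|u|^2)\operatorname{Im}c .$$

We have $\|f\|\le2\delta(k+h)$ and $\|g\|\le\delta(2k+h)$. Hence

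$$\|f\|^2+\|g\|^2\le(12+6)\delta^2s^2\le36\delta^2\mathcal E .$$

Differentiate Eq. (4), using $[D_t,D]=i\tilde E$ and $\partial_t\beta=-\operatorname{curl}\tilde E$. Boundary terms vanish because $D_tu=\tilde E_\theta=0$ on the rim and $\hat r\cdot Du=0$ on the inner edge. The result is

$$\dot{\mathcal E}=-\int p\langle G,D_tu\rangle-\int pF\cdot\tilde E.\tag{S6}$$

Consequently,

$$\dot{\mathcal E}\le-\mathcal P+6\delta\sqrt{\mathcal P\mathcal E}\le-(1-\epsilon)\mathcal P+9\epsilon^{-1}\delta^2\mathcal E .$$

Theorem 1 and Gronwall's inequality give Eq. (9). ∎

## Supplementary Note 3: Inputs of Arbitrary Bandwidth

We prove Theorem 2(b). Let $\iota=\sup(|1-a|+|I|)\le1$, and let $C$ denote constants depending only on the device. Write $U=\psi_*e^{-iN\theta}$, so that $|U|\le1$. In this note we omit the stars on the electromagnetic fields.

### 3.1 Energy Bound

Apply Eq. (S6) to the admissible pair $(U,A)$. Its equations are $\eta D_tU=G_0+(a-1)U$ and $E=F_0-I$. Thus

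$$\dot{\mathcal E}_0\le-\tfrac12\mathcal P_0+C\iota^2 .$$

The trajectory starts with $\mathcal E_0=0$. Setting $\Xi=\sqrt{\mathcal P_0}+\iota$ and using Theorem 1, we find

$$\mathcal E_0\le C\iota^2,\qquad \sup_t\int_t^{t+1}\Xi^2\le C\iota^2.\tag{S7}$$

### 3.2 Elliptic Bounds

Using a gauge function that vanishes on the rim, arrange that $\nabla\cdot(pA)=0$ in $\Omega$ and $A_r=0$ on the inner edge. Then $pA=\operatorname{curl}\zeta$, where

$$-\nabla\cdot(p^{-1}\nabla\zeta)=B,\qquad \zeta|_{r=R_1}=0,\qquad\partial_r\zeta|_{r=R}=0 .$$

Equation (S7) and the definition of $F_0$ give $\|B\|_{L^2}\le C\iota$ and $\|B\|_{H^1}\le C\Xi$. By elliptic regularity,

$$\|A\|_{H^1}\le C\iota,\qquad\|A\|_{L^\infty}\le C\|A\|_{H^2}\le C\Xi .$$

In this gauge, $\partial_tA$ and $\nabla\mu$ are orthogonal with weight $p$. Hence $\|\mu\|_{H^1}\le C\|E\|\le C\Xi$.

Finally, $\|\nabla U\|\le C\iota$ and

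$$LU=G_0+2iA\cdot\nabla U+|A|^2U-(1-|U|^2)U .$$

The right side has norm at most $C\Xi$, so $\|U-1\|_{H^2}\le C\Xi$.

### 3.3 Parabolic Bounds

The function $U$ solves $\eta\,\partial_tU-LU=\Phi$, where

$$\Phi=-i\eta\mu U-2iA\cdot\nabla U-|A|^2U+(a-|U|^2)U .$$

The embedding $H^1\subset L^8$ and Sec. 3.2 give $\|\Phi\|_{L^4}\le C\Xi$.

Consider the semigroup generated by $L/\eta$, with a Dirichlet rim and a Neumann inner edge. By the standard smoothing estimates [16], its norm from $L^4$ to $L^\infty$ is at most $Ct^{-1/4}e^{-t/C}$. Its norm from $L^4$ to $W^{1,\infty}$ is at most $Ct^{-3/4}e^{-t/C}$.

Insert these bounds into Duhamel's formula for $U-1$. For the first kernel, use Cauchy–Schwarz on unit time intervals. For the second, use Minkowski's inequality. With Eq. (S7), we obtain

$$\sup_t\|U-1\|_{L^\infty}\le C\iota,\qquad\sup_t\int_t^{t+1}\|\nabla U\|_{L^\infty}^2\le C\iota^2 .$$

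For small $\iota$, it follows that $\frac12\le|\psi_*|^2\le1$. Since $|c|\le|\nabla U|/|U|+|A|$, we also have $\int_t^{t+1}\delta^2\le C\iota^2$.

Choose $\epsilon$ with $(1-2\epsilon)\gamma=\gamma'$, and take $\iota_0$ small enough that $9C\iota_0^2\le\epsilon^2\gamma$. Equation (9) then gives Eq. (10), with prefactor $e^{\epsilon\gamma}\le e<3$. ∎

## Supplementary Note 4: Sharpness

### 4.1 Permanent Damage for $m<0$

Rescale the annulus to $\{R_1/R<|x|<1\}$ and put $\varepsilon=1/R$. Extend $u$ by 1 to $O=\{R_1/R<|x|<2\}$. Define

$$e_\varepsilon(u)=\tfrac12|\nabla u|^2+\frac{(1-|u|^2)^2}{4\varepsilon^2},\qquad H_\varepsilon(u)=\int_O|x|^me_\varepsilon(u).$$

We use the following theorem of Jerrard and Soner [17]. Suppose that $\int_Oe_\varepsilon(u_\varepsilon)=O(|\ln\varepsilon|)$. Then a subsequence of $\det\nabla u_\varepsilon$ converges in distributions to a finite sum $\pi\sum n_i\delta_{x_i}$, with nonzero integers $n_i$. Along it, for every open $O'\subset O$,

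$$\liminf\frac1{|\ln\varepsilon|}\int_{O'}e_\varepsilon(u_\varepsilon)\ge\pi\sum_{x_i\in O'}|n_i| .$$

Choose $r_0\in(R_1/R,1)$ with $r_0^m<2$. Take $\varphi\in C_c^\infty(O)$ equal to 1 on $r_0\le|x|\le1$, and set

$$T(u)=\frac1\pi\int_O\varphi\det\nabla u .$$

Consider any sequence with $\varepsilon\to0$ and

$$H_\varepsilon(u_\varepsilon)\le\pi r_0^m|\ln\varepsilon|.\tag{S8}$$

Applying the theorem on small disks gives $\sum|n_i||x_i|^m\le r_0^m<2$. Every $x_i$ has $|x_i|\le1$, and hence $|x_i|^m\ge1$. So there is at most one point, with $|n_i|=1$ and $|x_i|\ge r_0$. For small $\varepsilon$, therefore, $T$ lies within $\frac14$ of $\{0,\pm1\}$ on the whole set (S8).

We now construct the damage. Identify $x$ with $z\in\mathbb C$, and fix a real $z_1\in(r_0,1)$. Start from the unimodular map $(1-z_1/z)/|1-z_1/z|$. Its phase is single-valued for $|z|>z_1$, so it can be cut off to zero near the rim. Make the map independent of $r$ near the inner edge, and insert a smooth core of radius $\varepsilon$ at $z_1$. Take $A=0$. The resulting state satisfies

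$$|u|\le1,\qquad T=1,\qquad H_\varepsilon=\pi z_1^m|\ln\varepsilon|+O(1).$$

Along its trajectory $|u|\le1$, and Eq. (S6) gives $\dot{\mathcal E}=-V$. Neither fact, nor Eq. (S3), depends on the sign of $m$. In the gauge of Sec. 1.3 and the original units,

$$\|\nabla u\|^2\le(k+R\|\beta\|_{\mathbb D})^2\le(1+\chi)(k^2+\kappa^2\|\beta\|_{\mathbb D}^2).$$

Thus $H_\varepsilon(u(t))\le(1+\chi)H_\varepsilon(u(0))$.

Choose $\chi_0>0$ with $(1+\chi_0)z_1^m<r_0^m$. For large $R$, the trajectory stays in the set (S8), and continuity forces $T\ge\frac34$ for all time. Since $|T|\le CH_\varepsilon$, the energy $\mathcal E$ stays bounded away from zero. Meanwhile $\int_0^\infty V\,dt\le\mathcal E(0)$. This proves Theorem 3(a). ∎

### 4.2 Optimality of the Rate

Let $(\Lambda,\phi)$ be the lowest eigenpair of $-L$, with a Dirichlet rim and a Neumann inner edge. For $u=1+i\tau\phi$, we have $\mathcal P/\mathcal E\to2\Lambda/\eta$ as $\tau\to0$.

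For $0<l\le w$, use the trial function $r^{-(m+1)/2}\sin[\pi(R-r)/l]$ on $[R-l,R]$, extended by zero. The factor $r^{-(m+1)/2}$ converts the radial operator into $-\partial_r^2+(m^2-1)/(4r^2)$. Hence

$$\Lambda\le\frac{\pi^2}{l^2}+\frac{m^2}{4(R-l)^2}.$$

Taking $l=wm^{-2/3}$ gives the upper bound in Theorem 3(b). Theorem 1 gives the lower bound $m^2/(2\eta R^2)$. ∎

## Supplementary Note 5: The Vortex Ring Crystal

### 5.1 Proof of Theorem 4(a)

The difference $\phi=\psi-\psi_*$ vanishes on both edges. We use the identity

$$\langle|\psi|^2\psi-|\psi_*|^2\psi_*,\phi\rangle=\tfrac12(|\psi|^2+|\psi_*|^2)|\phi|^2+\tfrac12(|\psi|^2-|\psi_*|^2)^2\ge\tfrac14|\phi|^4 .$$

It shows that $Z=\|\phi\|^2/|\Omega|$ satisfies

$$\eta\dot Z\le-2(\lambda-1)Z-\tfrac12Z^2 .$$

For $\lambda\ge1$, integrating the resulting linear inequality for $1/Z$ gives

$$Z(t)\le\frac{4(\lambda-1)}{e^{2(\lambda-1)t/\eta}-1}.$$

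The same identity gives $\eta\,\partial_t|\phi|^2\le\nabla^2|\phi|^2+2|\phi|^2$. Comparison with the planar heat kernel yields

$$\sup_\Omega|\phi(t+\eta)|^2\le\frac{e^2}{4\pi}\|\phi(t)\|^2\le\|\phi(t)\|^2 .$$

This proves Eq. (12).

If $\lambda<1$, take $a=1$, zero boundary values and zero drive. The Ginzburg–Landau energy of a small multiple of the first eigenfunction is below that of $\psi=0$. A minimizer and $\psi=0$ are then distinct stationary solutions. ∎

### 5.2 Spectral Bound

In the angular mode $e^{in\theta}$, the operator $-\nabla_A^2$ is unitarily equivalent to

$$-\partial_r^2+f_n^2-\frac1{4r^2},\qquad f_n=\frac{B_0(r^2-c_n)}{2r},\qquad c_n=R_1^2+\frac{2n}{B_0}.$$

Solving the quadratics $f_n=\pm\tau$ shows that $\{r>0:|f_n|<\tau\}$ has length at most $2\tau/B_0$, for either sign of $c_n$. The right side is the length of $\{|B_0x|<\tau\}$. Symmetric decreasing rearrangement [15] therefore gives

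$$\lambda\ge\Lambda_{\rm osc}-\frac1{4R_1^2},$$

where $\Lambda_{\rm osc}$ is the lowest Dirichlet eigenvalue of $-\partial_x^2+B_0^2x^2$ on $|x|<w/2$.

Here $w=3.75$ and $B_0=100/118.6875>b:=0.8425$. With $M$ denoting Kummer's function, put

$$y(x)=e^{-bx^2/2}M\big(-\tfrac1{21},\tfrac12,bx^2\big).$$

This function solves $-y''+b^2x^2y=\frac{25}{21}b\,y$. We check that it is positive for $|x|\le w/2$, where $z=bx^2<2.962$.

The series is $M=1-\frac1{21}\sum_{l\ge1}T_l$, with

$$T_1=2z,\qquad\frac{T_{l+1}}{T_l}=\frac{(l-\frac1{21})z}{(l+\frac12)(l+1)} .$$

The first seven terms are bounded by 5.93, 5.58, 4.30, 2.69, 1.40, 0.63 and 0.25. For $l\ge7$ the ratio is below $z/(l+\frac32)<0.35$, so the remaining terms sum to less than 0.14. The total is below $20.92<21$, and hence $y>0$.

By Sturm comparison, $\Lambda_{\rm osc}\ge\frac{25}{21}b>1.0029$. Since $1/(4R_1^2)<0.0013$, we conclude that $\lambda>1.001$.

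### 5.3 Structure of the Stationary State

Minimizing the energy gives a stationary state, and Eq. (12) makes it unique. It therefore inherits the symmetries of the problem:

$$\psi(r,\theta+2\pi/N)=\psi(r,\theta),\qquad\psi(r,-\theta)=\overline{\psi(r,\theta)} .$$

On the ray $\theta=\pi/N$, the field is thus real and runs from $1$ to $-1$, so it has a zero. The rotations of this zero form a regular $N$-gon. The net vorticity is the difference of the two boundary winding numbers, which is $N=50$. This proves Theorem 4(b). ∎
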